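\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vp}{\varphi}
\newcommand{\hp}{\widehat\varphi}
\newcommand{\bp}{\overline\varphi}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bF}{\mathbf F}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
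\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sM}{\mathsf M}
\newcommand{\sd}{\mathsf d}
\newcommand{\so}{\mathsf o}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\ }

\title{Global Exact Controllability of a Cahn--Hilliard--Darcy System\\ by a Localized Mass Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider a Cahn--Hilliard--Darcy model of tumor growth in a smooth bounded domain of dimension two or three. The only control is a scalar mass source confined to an arbitrarily small open set. We prove that every initial state can be steered exactly to every uncontrolled trajectory in any prescribed time. On the way, the tumor fraction can be made to follow any given continuous curve in $L^2$, uniformly in time and with any accuracy. The controlled solutions are strong, also in three dimensions, and they obey pointwise state constraints. Both the quartic and the logarithmic potential are covered. The key step shows that a mass source can reproduce exactly, through the capillary force, the flow generated by any smooth localized stress.
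\end{abstract}

\section{Introduction}

Continuum models of tumor growth serve to predict how a tumor evolves, and also to find out how far a treatment can change this evolution. In the diffuse interface approach \cite{WLFC}, a phase function distinguishes the tumor from the host tissue, cell adhesion enters through a Ginzburg--Landau energy, and the cells move according to Darcy's law. The basic model of this kind is the Cahn--Hilliard--Darcy system
\begin{align}
&\dt\vp+\dv(\vp\bu)=\Delta\mu+S+R &&\text{in } Q:=\Omega\times(0,T),\label{s1}\\
&\mu=-\Delta\vp+f'(\vp)&&\text{in } Q,\\
&\bu=-\nabla p+\mu\nabla\vp,\qquad \dv\bu=S&&\text{in } Q,\\
&\dn\vp=\dn\mu=\bu\cdot\bn=0&&\text{on }\Gamma\times(0,T),\\
&\vp(0)=\vp_0&&\text{in }\Omega.\label{s5}
\end{align}
Here $\Omega\subset\RR^d$, $d\in\{2,3\}$, is a bounded connected open set with $C^\infty$ boundary $\Gamma$ and outer normal $\bn$. The unknowns are the tumor fraction $\vp$, the chemical potential $\mu$, the velocity $\bu$ and the pressure $p$. The volume source $S$ is given, and the mass source $R$, which stands for a drug or a nutrient, is the control. The potential $f$ is defined on an open interval $I$. The usual choices are $f(r)=\frac14r^4-\frac12r^2$ on $I=\RR$ and
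\[
f(r)=\tfrac\theta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\tfrac{\theta_0}2r^2\quad\text{on } I=(-1,1).
\]

For general data, strong solutions have been obtained globally in time if $d=2$ and locally in time if $d=3$; see \cite{LTZ,JWZ} for the quartic and \cite{GGW,Gio} for the logarithmic potential. For $d=2$ and the quartic potential, Sprekels and Wu \cite{SW} studied the minimization of
\begin{equation}\label{cost}
\mathcal J(\vp,R)=\frac{\beta_1}2\int_\Omega|\vp(T)-\vp_\Omega|^2+\frac{\beta_2}2\int_Q|\vp-\vp_Q|^2+\frac{\beta_3}2\int_Q|R|^2 .
\end{equation}
They proved that optimal controls exist and derived first-order conditions. Singular potentials and unmatched viscosities were treated in \cite{ACGW}, again for $d=2$. Such results describe the best control, but they do not say whether the targets can be reached, or even approached. This leads to the following controllability problem.

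\medskip\noindent{\bf (CP)}\quad Let a nonempty open set $\omega\subset\Omega$, a time $T>0$ and a desired evolution $\vp_Q$ starting from $\vp_0$ be given. Find a source $R$ supported in $\omega$ for which the strong solution exists on $[0,T]$, stays close to $\vp_Q$, and ends exactly at $\vp_Q(T)$.

\medskip
Since the system is smoothing, an exact target cannot be arbitrary. As usual for parabolic equations, we take it to be the final state of an uncontrolled solution. Our results hold for $d=2,3$, for every real analytic potential, and for smooth sources $S$ that are analytic in time. They read as follows.
\begin{itemize}
\item[(1)] Problem {\bf (CP)} is solvable for every $\omega$ and every $T$, without any smallness condition, and $\vp$ takes its values in $I$ (Theorem \ref{main}). In particular, the system is globally exactly controllable to trajectories in arbitrarily small time.
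\item[(2)] If $S=0$, every stationary state can be reached exactly. For the quartic potential this includes the tumor-free state $\vp\equiv-1$. Hence, also for $d=3$, every initial state has a global strong solution under a source acting in a small ball for a short time (Corollary \ref{cor1}).
\item[(3)] For the quartic potential and arbitrary targets, the infimum of \eqref{cost} over controls supported in $\omega$ tends to zero as $\beta_3\searrow0$. The limit is explicit for the other potentials as well (Corollary \ref{cor2}).
\end{itemize}

We know of no published controllability result for \eqref{s1}--\eqref{s5}, even a local one. For the Cahn--Hilliard equation without flow, local exact controllability is studied in \cite{Guz}, and \cite{BDMM} gives a local result for a one-dimensional coupling with Burgers' equation. The closest global results are the following. Hern\'andez-Santamar\'ia, Majumdar and de Teresa \cite{HMT} prove global approximate and null controllability of the Cahn--Hilliard equation on the torus. Hern\'andez-Santamar\'ia, Majumdar and Wu-Zhang \cite{HMW} obtain global strong solutions of the three-dimensional Cahn--Hilliard--Navier--Stokes system on the torus by forcing both equations. In both papers, large data are handled by Fourier modes, which act on the whole torus. Nersesyan and Rissel \cite{NR} prove global approximate controllability of planar periodic Boussinesq flows by a temperature control supported in a strip. There the scalar acts linearly on the fluid.

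Our theorem depends on the Darcy coupling and is false without it (Remark \ref{rem}). In the proof we add a second, fictitious control, namely a localized stress in Darcy's law, and remove it afterwards. This follows the general strategy of Coron and Lissy \cite{CL}. There are three steps.

First, we show that small oscillations of $\vp$ on infinitely many concentric shells reproduce the exterior flow of the stress \emph{exactly}. Producing a tensor from oscillating gradients is an idea of Nash \cite{Nash}. Here each error is corrected on the next shell outward, where it is felt only through a harmonic function, so that no derivatives are lost.

Second, the stress drives a fast thin jet that carries a piece of tissue into $\omega$, where it is modified, and then carries it back. This is a form of Coron's return method \cite{Cor}. Runge approximation was used to move fluid particles by Glass and Horsin \cite{GH}, and transport was used to localize a scalar control in \cite{NR}. The combination of a fast flow, a boundary layer expansion and a local result follows Coron, Marbach and Sueur \cite{CMS}.

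Third, we prove local exact controllability. The adjoint equation is nonlocal, and a stress observes the adjoint pressure only up to affine functions. We use analyticity in time to reduce the problem to a second-order Carleman estimate from \cite{FGGP}; see \cite{EMZ} for an earlier use of analyticity in the control of higher-order parabolic equations. We then iterate on shrinking time intervals, in the spirit of \cite{LR}.

The paper is organized as follows. Section 2 collects the facts on the state system that we need. Sections 3, 4 and 5 contain the three steps above. Section 6 states and proves the main results.

\section{Results for the State System}

\subsection{Preliminaries}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\Omega)$, and $\|\cdot\|_{k,6}$ for the norm of $W^{k,6}(\Omega)$. Recall that $H^2\subset W^{1,6}\subset C(\overline\Omega)$ and $H^3\subset W^{2,6}$. We may assume that $0\in\omega$. We denote by $B_r$ the ball of radius $r$ around $0$, fix $r_0$ with $\overline{B}_{2r_0}\subset\omega$, and put $B=B_{r_0}$ and $B'=B_{r_0/2}$. The fundamental solution of $\Delta$ in $\RR^d$ is $\Phi$. The Leray projection $\PP$ onto divergence-free fields tangent to $\Gamma$ is bounded in $L^r$, $1<r<\infty$, and in every $H^k$.

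Let $A=-\Delta$ with Neumann boundary condition, and let $\cH^s=D((1+A)^{s/2})$, $s\in\RR$, be the associated Hilbert scale. Thus $\cH^2=\{v\in H^2:\dn v=0\}$ and $\cH^4=\{v\in H^4:\dn v=\dn\Delta v=0\}$. For a compact interval $J\subset[0,T]$ we set
\[
\cV(J)=H^1(J;L^2)\cap C(J;\cH^2)\cap L^2(J;\cH^4),\qquad
\cY(J)=L^\infty(J;W^{1,6})\cap L^2(J;W^{2,6}).
\]
Then $\cV\subset\cY$, and the Duhamel integral of $e^{-tA^2}$ maps $L^2(\Omega\times J)$ into $\cV(J)$, with constants independent of $J$. The semigroup $e^{-tA^2}$ is also analytic in $L^6$, where the domain of $(1+A)^{1/2}$ is $W^{1,6}$ (see \cite{See}). Hence
\begin{equation}\label{semi}
\|e^{-tA^2}v\|_{1,6}+t^{1/4}\|e^{-tA^2}v\|_{2,6}\le C\|v\|_{1,6},\qquad 0<t\le T.
\end{equation}

\subsection{Well-posedness and continuous dependence on sources and jumps}

The following assumptions are in force throughout.

\medskip\noindent(A1)\quad $f$ is real analytic on an open interval $I\subset\RR$.

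\smallskip\noindent(A2)\quad $\int_\Omega S(t)\,dx=0$, and $t\mapsto S(t)$ extends to a holomorphic map from a complex neighborhood of $[0,T]$ into $C^\infty(\overline\Omega)$.

\smallskip\noindent(A3)\quad $\vp_0\in\cO:=\{v\in\cH^2:\ v(\overline\Omega)\subset I\}$.

\medskip
Assumption (A2) covers $S=0$ and every smooth stationary source with zero mean. The set $\cO$ is open and convex in $\cH^2$. Let $\bu_S$ be the gradient field with $\dv\bu_S=S$ and $\bu_S\cdot\bn=0$. Since $\mu\nabla\vp+\dv(\nabla\vp\otimes\nabla\vp)$ is a gradient, Darcy's law means that
\[
\bu=\bu[\vp]:=\bu_S-\PP\dv(\nabla\vp\otimes\nabla\vp).
\]
Suppressing the dependence on $t$, we put $\cN(\vp)=\Delta f'(\vp)-\bu[\vp]\cdot\nabla\vp+S(1-\vp)$. The state system is then the case $\sigma=0$ of the \emph{extended system}
\begin{equation}\label{ext}
\dt\vp+A^2\vp+\bb_\sigma\cdot\nabla\vp=\cN(\vp)+R,\qquad \bb_\sigma:=\PP\dv\sigma .
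\end{equation}
The stress $\sigma$ is always a smooth field of symmetric matrices with compact support in $B$. A \emph{strong solution} on $J$ is a function $\vp\in\cV(J)\cap C(J;\cO)$ satisfying \eqref{ext}. For $I=\RR$, this is the class used in \cite{SW}. We write $\cC(t_0,t_1)$ for the set of pairs $(R,\sigma)$ of class $C_c^\infty(B\times(t_0,t_1))$.

Because $\PP$ is bounded in $L^{3/2}$ and $L^3$, the form $\mathcal T=\PP\dv(\nabla v_1\otimes\nabla v_2)\cdot\nabla v_3$ satisfies
\[
\|\mathcal T\|_{L^{6/5}}\le C\prod_{i=1}^3\|v_i\|_{H^2},\qquad
\|\mathcal T\|\le C\big(\|v_1\|_{2,6}\|v_2\|_{1,6}+\|v_1\|_{1,6}\|v_2\|_{2,6}\big)\|v_3\|_{1,6}.
\]
Therefore $\cN$ is analytic in $(t,\vp)$ from $\cO$ into $\cH^{-1}$. It is also analytic from $\cO\cap H^k$ into $H^{k-2}$ for $k\ge3$. Moreover, if $v$ and $v+\xi$ range in a bounded subset of $W^{1,6}$ and take values in a fixed compact subset of $I$, then
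\begin{equation}\label{N1}
\|\cN(v)\|\le C(1+\|v\|_{2,6}),\qquad
\|\cN(v+\xi)-\cN(v)\|\le C\|\xi\|_{2,6}+C\|v\|_{2,6}\|\xi\|_{1,6}.
\end{equation}
If in addition $v$ is bounded in $W^{2,6}$, then
\begin{equation}\label{N2}
\|\cN(v+\xi)-\cN(v)-\cN'(v)\xi\|\le C\|\xi\|_{1,6}\|\xi\|_{2,6}.
\end{equation}

\begin{lemma}\label{lwp}
Let $R\in L^2(Q)$. For each datum $\vp(t_0)\in\cO$, equation \eqref{ext} has a unique local strong solution. It can be continued as long as it remains bounded in $H^2$ with values in a compact subset of $I$. If $R$ is smooth, then $\vp$ is smooth up to $\Gamma$ for $t>t_0$. If $R=0$ and $\sigma=0$, then near each $t>t_0$ it extends holomorphically in time, with values in $C^\infty(\overline\Omega)$.
\end{lemma}

\begin{proof}
The semigroup maps $\cH^{-1}$ into $\cH^2$ with norm at most $Ct^{-3/4}$. The contraction principle therefore gives a unique mild solution in $C([t_0,t_1];\cO)$, together with the continuation criterion. Maximal regularity in $\cH^{-1}$ yields $\vp\in L^2(t_0,t_1;\cH^3)$. By \eqref{N1}, $\cN(\vp)$ is square integrable, so $\vp\in\cV$.

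If the nonlinearity of a semilinear equation with a sectorial operator in a space $X$ is smooth, or analytic, from an open subset of $\RR\times X^\alpha$ into $X$, where $\alpha<1$, then so is $t\mapsto\vp(t)\in X^\alpha$ for $t>t_0$ \cite[Theorem 3.4.4 and Corollary 3.4.6]{Hen}. We apply this with $X=\cH^{-1}$ and $X^{3/4}=\cH^2$. Solving \eqref{ext} for $A^2\vp$ and using elliptic regularity, we obtain the same time regularity with values in $\cH^3$, and then successively in every $H^k$. In the analytic case this argument takes place on a fixed complex neighborhood.
\end{proof}

Next, we compare a strong solution with a piecewise strong solution that has prescribed jumps $\vp(s_j)=\vp(s_j-)+\zeta_j$.

\begin{lemma}\label{stab}
Let $\bp$ be a strong solution on $J=[t_0,t_1]$ with controls $(\overline R,\sigma)$. Given $R\in L^2(Q)$ and finitely many $s_j\in(t_0,t_1)$ and $\zeta_j\in\cH^2$, put
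\[
F(t)=\sum_{s_j\le t}e^{-(t-s_j)A^2}\zeta_j+\int_{t_0}^te^{-(t-s)A^2}(R-\overline R)(s)\,ds .
\]
If $\|F\|_{\cY(J)}\le c$, then the solution $\vp$ with controls $(R,\sigma)$, datum $\bp(t_0)$ and jumps $\zeta_j$ at the times $s_j$ exists on $J$, and
\[
\|\vp-\bp-F\|_{\cV(J)}\le C\|F\|_{\cY(J)} .
\]
Apart from $\Omega,T,f,S$, the constants $c,C>0$ depend only on a bound for $\|\bp\|_{\cV(J)}+\|\bb_\sigma\|_{L^\infty}$ and on a compact subset of $I$ containing the values of $\bp$.
\end{lemma}

\begin{proof}
The function $w=\vp-\bp-F$ has no jumps, vanishes at $t_0$, and satisfies
\[
\dt w+A^2w=\cN(\bp+F+w)-\cN(\bp)-\bb_\sigma\cdot\nabla(F+w).
\]
As long as $\|w\|_{H^2}$ and $c$ are small, $\vp$ is bounded in $W^{1,6}$ and takes values in a fixed compact subset of $I$. We test by $w+A^2w$ and use \eqref{N1} and $\|w\|_{2,6}^2\le C\|w\|_{H^2}\|w\|_{H^4}$. For $E=\|w\|^2+\|Aw\|^2$ this gives
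\[
E'+\|A^2w\|^2\le C(1+\|\bp\|_{2,6}^2)(E+\|F\|_{1,6}^2)+C\|F\|_{2,6}^2 .
\]
Gronwall's lemma and the equation yield the asserted bound, so $w$ stays small if $c$ is small. Since $F$ is bounded in $H^2$, Lemma \ref{lwp} continues $\vp$ to all of $J$.
\end{proof}

\section{Generation of a Stress by the Mass Source}

In this section, we show that the fictitious control $\sigma$ can be removed without changing the state outside $\omega$. For a fixed function $\vp$, the capillary stresses of $\vp+\psi$ and $\vp$ differ by
\[
\cQ(\psi)=\nabla\psi\otimes\nabla\psi+\nabla\psi\otimes\nabla\vp+\nabla\vp\otimes\nabla\psi .
\]

\begin{lemma}\label{shell}
Let $\vp\in C^\infty(\overline B_{2r_0}\times(0,T))$, $\sigma\in C_c^\infty(B\times(0,T))$, $m\ge1$ and $\eta>0$. There is $\psi\in C^m(\RR^d\times\RR)$, with compact support in $\overline B_{2r_0}\times(0,T)$ and $|\psi|\le\eta$, such that
\begin{equation}\label{mom}
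\int(\sigma+\cQ(\psi)):\nabla^2H\,dx=0\quad\text{for all $t$ and all harmonic polynomials $H$.}
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $r_0=1$. For $j\ge1$, put $r_j=2-1/j$ and $h_j=r_{j+1}-r_j$. Choose $t_\flat>0$ such that $\sigma$ vanishes for $t\notin J_1$, where
\[
J_j=[(1+1/j)t_\flat,\ T-(1+1/j)t_\flat].
\]
In this proof, $X\lesssim Y$ means $X\le Cj^NY$ with $C$ and $N$ depending only on $m$, $\vp$ and $t_\flat$. Let $\chi_j(t)$ be a smooth cutoff that equals $1$ on $J_j$, vanishes outside $J_{j+1}$, and satisfies $\|\chi_j\|_{C^m}\lesssim1$.

Write $x=r\theta$ with $|\theta|=1$. Let $Y_{\ell n}$ be a real orthonormal basis of spherical harmonics, $\ell$ being the degree. The number of indices $n$ and the $C^k$ norms of $Y_{\ell n}$ grow polynomially in $\ell$. For a tensor field $\sM$, we define
\[
\sM_{\ell n}(t)=\int\sM:\nabla^2(r^\ell Y_{\ell n})\,dx,\qquad
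|\sM|_j=\sup_{\ell\ge2,\,n}\,r_j^{-\ell}\,\|\sM_{\ell n}\|_{C^m(\RR)} .
\]
The moments with $\ell\le1$ vanish for every $\sM$.

\step{First step: correction on one shell}
Suppose that $\sM$ vanishes for $t\notin J_j$ and that $|\sM|_j\le G\le a^2$, where $a>0$. Fix once and for all a nonzero $\vartheta\in C_c^\infty(\frac13,\frac23)$, and put
\[
\beta(r)=\frac ak\,\vartheta\Big(\frac{r-r_j}{h_j}\Big)\cos(kr).
\]
If $kh_j\ge C_0$, with $C_0\ge1$ depending only on $\vartheta$, then $|\beta'|\le Ca$ and $\int\beta'^2dr\ge ca^2h_j$. We define
\[
\gamma(\theta,t)=-\sum_{\ell\ge2,\,n}\frac{\sM_{\ell n}(t)\,Y_{\ell n}(\theta)}{2\ell(\ell-1)\int\beta'^2\,r^{\ell+d-3}\,dr},\qquad
\psi_j=\beta(r)\big(\chi_j(t)+\gamma(\theta,t)\big).
\]
On the support of $\beta$, both $r_j/r$ and $r/r_{j+1}$ are at most $1-h_j/6$. Moreover, $\sum_\ell\ell^{i}(1-h_j/6)^\ell\lesssim1$ for each fixed $i$. The bound for $r_j/r$ gives $\|\gamma\|_{C^m_tC^m_\theta}\lesssim G/a^2\le1$, and hence
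\begin{equation}\label{psij}
\|\psi_j\|_{L^\infty}\lesssim a/k,\qquad \|\psi_j\|_{C^m}\lesssim ak^{m-1}.
\end{equation}
The bound for $r/r_{j+1}$ gives $|\mathsf E|_{j+1}\lesssim\|\mathsf E\|_{C^m_tC^0_x}$ for every tensor field $\mathsf E$ supported in the same shell as $\beta$. Since $\chi_j\gamma=\gamma$ and $\nabla\psi_j=\beta'(\chi_j+\gamma)\theta+\beta\nabla\gamma$, we have
\[
\nabla\psi_j\otimes\nabla\psi_j=\beta'^2(\chi_j^2+2\gamma)\,\theta\otimes\theta+\mathsf E,\qquad
|\mathsf E|_{j+1}\lesssim G^2a^{-2}+Gk^{-1}.
\]
Now $\theta\otimes\theta:\nabla^2(r^\ell Y_{\ell n})=\ell(\ell-1)r^{\ell-2}Y_{\ell n}$. Thus all moments of the term with $\chi_j^2$ vanish, and the moments of the term with $2\gamma$ are exactly $-\sM_{\ell n}$.

It remains to estimate the terms that contain $\nabla\vp$. The field $\nabla\psi_j$ is a sum of two terms of the form $ae^{\pm ikr}$ times an amplitude. The derivatives of the amplitudes of order at most $m+2$ in $r$ and at most $m$ in $t$ are $\lesssim1$. We integrate by parts $m+2$ times in $r$ and absorb the resulting powers of $\ell$ by $(r/r_{j+1})^\ell$. This gives $|\nabla\psi_j\otimes\nabla\vp|_{j+1}\lesssim ak^{-m-2}$. Altogether, $\sM+\cQ(\psi_j)$ vanishes for $t\notin J_{j+1}$, and
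\begin{equation}\label{onestep}
|\sM+\cQ(\psi_j)|_{j+1}\lesssim G^2a^{-2}+Gk^{-1}+ak^{-m-2}.
\end{equation}

\step{Second step: iteration}
For $j\ge2$ we take
\[
k_j=2^jK,\qquad a_j=k_j^{-m},\qquad G_j=k_j^{-2m-1}.
\]
Then \eqref{onestep} gives the bound $3Cj^Nk_j^{-2m-2}$, and \eqref{psij} gives $\|\psi_j\|_{C^m}\le Cj^N/k_j$. We fix $K$ so large that
\[
k_jh_j\ge C_0,\qquad 3Cj^Nk_j^{-2m-2}\le G_{j+1}\quad(j\ge2),\qquad \sum_{j\ge2}Cj^N/k_j\le\eta/2 .
\]
For $j=1$ we take $\sM=\sigma$ and $G_1=|\sigma|_1$, which is finite because $\sigma$ has compact support in $B_1$. Choosing first $a_1$ and then $k_1$ large, we achieve $|\sigma+\cQ(\psi_1)|_2\le G_2$ and $|\psi_1|\le\eta/2$.

By induction we obtain functions $\psi_j$ with $|\sigma+\sum_{i<j}\cQ(\psi_i)|_j\le G_j$. The series $\psi=\sum_j\psi_j$ converges in $C^m$, and $|\psi|\le\eta$. The supports of its terms are disjoint, so $\cQ(\psi)=\sum_j\cQ(\psi_j)$. Each moment of $\sigma+\cQ(\psi)$ is therefore a limit of numbers bounded by $2^\ell G_j$, and these tend to zero.
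\end{proof}

\begin{proposition}\label{remove}
Let $\vp$ be a strong solution of \eqref{ext} on $[0,T]$ with $(R,\sigma)\in\cC(0,T)$, and let $m\in\mathbb N$ and $\eta>0$. There are $\psi\in C_c^{m+4}(\omega\times(0,T))$ with $|\psi|\le\eta$ and $\widetilde R\in C^m_c(\omega\times(0,T))$ such that $\vp+\psi$ is a strong solution with controls $(\widetilde R,0)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lwp}, $\vp$ is smooth for $t>0$. We apply Lemma \ref{shell} with $m+4$ in place of $m$, and with $\eta$ so small that $\widetilde\vp=\vp+\psi$ takes values in $I$. Put $\sM=\sigma+\cQ(\psi)$ and $U=\Phi*\dv\dv\sM$. For $|x|>2r_0$, the function $\Phi(x-\cdot)$ is a limit of harmonic polynomials in $C^2(\overline B_{2r_0})$, so $U(x)=0$ by \eqref{mom}. Hence $\dv\sM-\nabla U$ is divergence-free and supported in $\overline B_{2r_0}$, and it coincides with $\PP\dv\sM$. It follows that
\[
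\bu[\widetilde\vp]=\bu[\vp]+\bb_\sigma-\PP\dv\sM=\bu[\vp]+\bb_\sigma\qquad\text{outside }\overline B_{2r_0}.
\]
Thus $\widetilde R:=\dt\widetilde\vp+A^2\widetilde\vp-\cN(\widetilde\vp)$ vanishes outside $\overline B_{2r_0}$. It also vanishes for $t$ near $0$ and $T$. It is of class $C^m$ because $\PP$ is bounded in $H^k$ and $H^{k+2}\subset C^k(\overline\Omega)$.
\end{proof}

\section{Approximate Controllability of the Extended System}

\subsection{The transport problem}

The flow $X(s,\cdot)$ of $\bb_\sigma$ consists of volume-preserving diffeomorphisms of $\overline\Omega$. We first show that it can bring any interior point into $B$ while most of the tissue hardly moves.

\begin{lemma}\label{jet}
For $x_0\in\Omega$ and $\eta>0$, there is $\sigma\in C_c^\infty(B\times(0,1))$ such that $X(1,x_0)\in B$ and $\|X(s,\cdot)-\mathrm{id}\|\le\eta$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
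Let $\gamma:[0,1]\to\Omega$ be a smooth path from $x_0$ to $0$ that is constant near $s=0$ and $s=1$. For small $\rho>0$, let $U_\rho\Subset\Omega$ be the open $\rho$-neighborhood of its image. Fix $x\in U_\rho$. We claim that the closure of
\[
\big\{(\bb_\sigma|_{\Omega\setminus U_\rho},\,\bb_\sigma(x)):\ \sigma\in C_c^\infty(B)\big\}\subset L^2(\Omega\setminus U_\rho)^d\times\RR^d
\]
contains $\{0\}\times\RR^d$. It suffices to show that $\be=0$ whenever $(\bg,\be)$ is orthogonal to this subspace.

Extend $\bg$ by zero and put $G_0=\be\cdot\nabla\Phi(\cdot-x)$. Since $\int_\Gamma\dn G_0=0$, there is $G_1\in H^1(\Omega)$ such that $G=G_0+G_1$ solves
\[
\Delta G=\dv(\bg+\be\delta_x)\ \text{ in }\Omega,\qquad (\nabla G-\bg)\cdot\bn=0\ \text{ on }\Gamma
\]
in the weak sense. Then $\bg+\be\delta_x-\nabla G$ annihilates smooth gradients, and $\nabla G$ annihilates $\bb_\sigma$. For $\sigma$ supported in $(B\cap U_\rho)\setminus\{x\}$ we obtain
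\[
0=\langle\bg+\be\delta_x,\bb_\sigma\rangle=\langle\bg+\be\delta_x-\nabla G,\dv\sigma\rangle=\int_\Omega\nabla^2G:\sigma\,dx .
\]
The function $G$ is harmonic in the connected set $U_\rho\setminus\{x\}$, so it is affine there. As $G_1$ is harmonic in $U_\rho$, the function $G_0$ is bounded near $x$. Hence $\be=0$, and the claim is proved.

For each $x$ on the path we can therefore choose $\sigma_1,\dots,\sigma_d$ such that the vectors $\bb_{\sigma_i}(x)$ are close to the standard basis and $\|\bb_{\sigma_i}\|_{L^1(\Omega\setminus U_\rho)}\le\rho^2$. When $\gamma(s)$ is near $x$, we have $\gamma'(s)=\sum_ic_i(s)\bb_{\sigma_i}(\gamma(s))$ with smooth coefficients satisfying $|c_i|\le2|\gamma'|$. A partition of unity in $s$ now yields $\sigma\in C_c^\infty(B\times(0,1))$ with
\[
X(s,x_0)=\gamma(s),\qquad\|\bb_\sigma(s)\|_{L^1(\Omega\setminus U_\rho)}\le C\rho^2,
\]
where $C$ does not depend on $\rho$. A particle that starts outside $U_{2\rho}$ and is ever displaced by more than $\rho$ travels a distance of at least $\rho$ outside $U_\rho$. By volume preservation and Chebyshev's inequality, these particles form a set of measure at most $C\rho$. Thus $\|X(s,\cdot)-\mathrm{id}\|^2\le C(\rho+|U_{2\rho}|)$, which tends to zero with $\rho$ because $d\ge2$.
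\end{proof}

\begin{lemma}\label{transport}
Let $v\in\cO\cap C^\infty(\overline\Omega)$ and $\zeta\in C_c^\infty(\Omega)$ with $v+\zeta\in\cO$, and let $\eta>0$. There is $(R^0,\sigma^0)\in\cC(0,1)$ such that the solution of
\[
\partial_s\vp^0+\bb_{\sigma^0}\cdot\nabla\vp^0=R^0,\qquad\vp^0(0)=v,
\]
takes values in $I$ and satisfies $\vp^0(1)=v+\zeta$ and $\|\vp^0(s)-v\|\le\|\zeta\|+\eta$ for all $s$.
\end{lemma}

\begin{proof}
By compactness, the support of $\zeta$ is covered by finitely many open sets $V_i$ such that $X_i(1,V_i)\subset B$, where $X_i$ is the flow of a stress $\sigma_i$ given by Lemma \ref{jet}. Write $\zeta=\sum_i\zeta_i$ by means of a nonnegative partition of unity subordinate to this cover. For each $i$ in turn, we perform three operations, each on a unit time interval. We first apply $\sigma_i(s)$. We then apply the source $\kappa(s)\,\zeta_i\circ X_i(1,\cdot)^{-1}$, where $0\le\kappa\in C_c^\infty(0,1)$ has integral one. Finally we apply $-\sigma_i(1-s)$, which returns every particle to its initial position.

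After rescaling the total time to $1$, we have $\vp^0(s,X(s,y))=v(y)+\lambda(s,y)\zeta(y)$ with $0\le\lambda\le1$, and $\vp^0(1)=v+\zeta$. Since $v$ is Lipschitz continuous and $X$ preserves volume, $\|\vp^0(s)-v\|\le\|\zeta\|+C_v\|X(s,\cdot)-\mathrm{id}\|$. By Lemma \ref{jet}, the last term can be made less than $\eta$.
\end{proof}

\subsection{Fast controls and the boundary layer}

We now run these controls at high speed in the full equation. The function $\vp^0$ need not satisfy the boundary conditions, and a boundary layer appears.

\begin{proposition}\label{impulse}
Let $v,\zeta,\eta$ be as in Lemma \ref{transport}, with $v\in\cH^4$, and let $t_0\in[0,T)$. For every sufficiently small $\varepsilon>0$ there is $(R,\sigma)\in\cC(t_0,t_0+\varepsilon)$ such that the strong solution with $\vp(t_0)=v$ exists on $[t_0,t_0+\varepsilon]$ and satisfies
\[
\|\vp(t_0+\varepsilon)-v-\zeta\|_{1,6}\le\eta,\qquad\max_t\|\vp(t)-v\|\le\|\zeta\|+2\eta .
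\]
\end{proposition}

\begin{proof}
Put $t=t_0+\varepsilon s$, $(R,\sigma)(t)=\varepsilon^{-1}(R^0,\sigma^0)(s)$, $\bb=\bb_{\sigma^0}$ and $\delta=\varepsilon^{1/4}$. Equation \eqref{ext} becomes
\[
\partial_s\vp+\bb\cdot\nabla\vp+\delta^4A^2\vp=\delta^4\cN(\vp)+R^0,\qquad0\le s\le1 .
\]
It suffices to prove that $\vp$ exists and $\|\vp(s)-\vp^0(s)\|_{1,6}\le C\delta^{1/6}$. All constants below are independent of $\delta$.

\step{First step: an approximate solution}
Let $\sd(s,x)$ be the distance of $X(s,\cdot)^{-1}(x)$ from $\Gamma$, and let $y(s,x)\in\Gamma$ be the nearest point. Both functions are smooth near $\Gamma$ and constant along the flow. On $\Gamma$ we have $\nabla\sd=-a\bn$ and $\dn\vp^0=g$, where we regard $a>0$ and $g$ as smooth functions of $(s,y)$. Note that $g=0$ for small $s$.

By a profile we mean a smooth function $\Theta(s,y,z)$ on $[0,1]\times\Gamma\times[0,\infty)$ that decays rapidly in $z$, together with all its derivatives. With a cutoff $\chi$ of small support that equals $1$ near $0$, we write $[\Theta]=\chi(\sd)\,\Theta(s,y,\sd/\delta)$. The chain rule and the relation $|\nabla\sd|=a+O(\sd)$ give
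\begin{equation}\label{prof}
\begin{gathered}
(\partial_s+\bb\cdot\nabla)[\Theta]=[\partial_s\Theta],\qquad\|[\Theta]\|_{W^{k,r}}\le C\delta^{1/r-k},\\
\big\|\delta^4\Delta^2[\Theta]-[a^4\partial_z^4\Theta]\big\|\le C\delta^{3/2}.
\end{gathered}
\end{equation}
We choose the profile $\Theta$ that solves
\begin{equation}\label{layer}
\partial_s\Theta+a^4\partial_z^4\Theta=0,\qquad\partial_z\Theta|_{z=0}=g/a,\qquad\partial_z^3\Theta|_{z=0}=0,\qquad\Theta|_{s=0}=0 .
\end{equation}
To construct it, we use the time $\vartheta=\int_0^sa^4\,ds'$ and write $g/a=\gamma(\vartheta,y)$. Let $k(\vartheta,z)=\vartheta^{-1/4}k_1(\vartheta^{-1/4}z)$ be the fundamental solution of $\partial_\vartheta+\partial_z^4$ on $\RR$; here $k_1$ is an even Schwartz function. We put
\[
\Theta=2\int_0^\vartheta\gamma(\vartheta-\vartheta',y)\,\partial_z^2k(\vartheta',z)\,d\vartheta' .
\]
The singularity $(\vartheta')^{-3/4}$ is integrable, and derivatives in $(\vartheta,y)$ fall on $\gamma$, which vanishes for small times. So all these derivatives of $\Theta$ are continuous and decay rapidly in $z$. On the whole line we have $\partial_z^4(\Theta-\gamma|z|)=-\partial_\vartheta\Theta$. Hence $\Theta-\gamma|z|$ is an even $C^4$ function of $z$, which gives the boundary conditions in \eqref{layer}. The equation and interpolation control the derivatives in $z$ for $z\ge0$, so $\Theta$ is a profile.

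By \eqref{layer}, the boundary values of $\delta^{-1}\dn(\vp^0+\delta[\Theta])$ and $\delta\,\dn\Delta(\vp^0+\delta[\Theta])$ are polynomials in $\delta$ with smooth coefficients. We remove them by a second profile $\Theta_1=(c_1z+c_3z^3)\chi(z)$ with $c_i=c_i(s,y)$. Near $\Gamma$ we have $\delta^2[\Theta_1]=\delta c_1\sd+\delta^{-1}c_3\sd^3$, so that on $\Gamma$
\[
\dn(\delta^2[\Theta_1])=-\delta ac_1,\qquad
\dn\Delta(\delta^2[\Theta_1])=\delta\,\dn\Delta(c_1\sd)-6\delta^{-1}a^3c_3 .
\]
We can thus choose first $c_1$ and then $c_3$, bounded in every $C^k$ uniformly in $\delta$, such that
\[
\vp^a=\vp^0+\delta[\Theta]+\delta^2[\Theta_1]
\]
takes values in $\cH^4$. Since $v\in\cH^4$, we have $\vp^a(0)=v$. Let $r^a=(\partial_s+\bb\cdot\nabla+\delta^4A^2)\vp^a-R^0$. By \eqref{prof} and \eqref{layer},
\begin{equation}\label{app}
\|\vp^a-\vp^0\|_{1,6}\le C\delta^{1/6},\qquad\|\vp^a\|_{2,6}\le C\delta^{-1},\qquad\|r^a\|\le C\delta^{5/2}.
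\end{equation}

\step{Second step: estimate of the remainder}
The function $w=\vp-\vp^a$ vanishes at $s=0$ and solves
\[
\partial_sw+\bb\cdot\nabla w+\delta^4A^2w=G:=\delta^4\cN(\vp)-r^a .
\]
Put $n_k=\delta^k\|w\|_{H^k}$ and $E=\|w\|^2+\delta^4\|Aw\|^2$. Then $n_0^2+n_2^2\le CE$ and $n_4\le C(\delta^4\|A^2w\|+n_0)$. Let $\delta$ be small. As long as $\|w\|_{H^2}\le\delta^{1/4}$, the estimates \eqref{N1} and \eqref{app} give
\[
\|G\|\le C\delta^{5/2}+C\delta^4\|w\|_{H^3}\le C\delta^{5/2}+C(n_2n_4)^{1/2}.
\]
We test by $w+\delta^4A^2w$. We have $(\bb\cdot\nabla w,w)=0$ and, since $\dn\Delta w=0$,
\[
(\bb\cdot\nabla w,A^2w)=\int_\Omega\Delta(\bb\cdot\nabla w)\,\Delta w-\int_\Gamma\dn(\bb\cdot\nabla w)\,\Delta w .
\]
The first integral is bounded by $C\|w\|_{H^2}^2$, because $(\bb\cdot\nabla\Delta w,\Delta w)=0$. As $\bb$ is tangential and $\dn w=0$, we have $|\dn(\bb\cdot\nabla w)|\le C|\nabla w|$ on $\Gamma$. The trace and interpolation inequalities then yield
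\[
\delta^4|(\bb\cdot\nabla w,A^2w)|\le Cn_2^2+Cn_0^{1/4}n_2^{3/2}n_4^{1/4}.
\]
By Young's inequality, the dissipation $\delta^8\|A^2w\|^2$ absorbs all powers of $n_4$, and we obtain $E'\le CE+C\delta^5$. Hence $\|w\|_{H^2}\le C\delta^{1/2}$, which improves the assumed bound. By Lemma \ref{lwp}, the solution exists up to $s=1$, and \eqref{app} completes the proof.
\end{proof}

\subsection{Tracking a prescribed evolution}

\begin{proposition}\label{track}
Let $T_1\in(0,T]$, $\bp\in\cV([0,T_1])\cap C([0,T_1];\cO)$ and $\eta>0$. There is $(R,\sigma)\in\cC(0,T_1)$ such that the strong solution of \eqref{ext} with $\vp(0)=\bp(0)$ exists on $[0,T_1]$ and
\[
\max_{0\le t\le T_1}\|\vp(t)-\bp(t)\|+\|\vp(T_1)-\bp(T_1)\|_{H^2}\le\eta .
\]
\end{proposition}

\begin{proof}
The function $\bp$ solves \eqref{ext} with $\sigma=0$ and the distributed source $\overline R=\dt\bp+A^2\bp-\cN(\bp)$, which is square integrable. Given a small $\eta_1>0$, choose $G\in C_c^\infty(\Omega\times(0,T_1))$ with $\|G-\overline R\|_{L^2}\le\eta_1$. For $1\le j<n$, put $s_j=jT_1/n$ and $\zeta_j=(T_1/n)G(s_j)$. Consider arbitrary
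\[
s_j'\in\Big(s_j,\,s_j+\frac{T_1}{2n}\Big],\qquad e_j\in\cH^2\ \text{ with }\ \|e_j\|_{1,6}\le n^{-2}.
\]
Let $\psi$ be the solution with zero controls, datum $\bp(0)$ and jumps $\zeta_j+e_j$ at the times $s_j'$.

As $n\to\infty$, the Riemann sums $\sum_{s'_j\le t}e^{-(t-s_j')A^2}\zeta_j$ converge in $\cH^3$ to $\int_0^te^{-(t-s)A^2}G(s)\,ds$, uniformly in $t$ and in the choice of the $s_j'$. By \eqref{semi}, the total contribution of the $e_j$ to the function $F$ of Lemma \ref{stab} is $O(n^{-1})$ in $\cY$, and it is $O(n^{-3/4})$ in $H^2$ at time $T_1$. So we can fix a large $n$ such that, for all these choices, $\psi$ exists on $[0,T_1]$ and
\begin{equation}\label{psi}
\sup_t\|\psi(t)-\bp(t)\|_{1,6}+\|\psi(T_1)-\bp(T_1)\|_{H^2}+\max_j\|\zeta_j\|_{H^2}\le C\eta_1,
\end{equation}
with $C$ independent of $\eta_1$.

We now choose the pairs $(s_j',e_j)$ successively. The state $v=\psi(s_j)$ depends only on the earlier pairs. By Lemma \ref{lwp} it is smooth and lies in $\cH^4$, and $v+\zeta_j\in\cO$ by \eqref{psi}. Proposition \ref{impulse} gives a controlled solution $\vp$ on $[s_j,s_j']$ that starts from $v$, stays within $C\eta_1$ of $v$ in $L^2$, and satisfies $\|\vp(s_j')-v-\zeta_j\|_{1,6}\le\frac12n^{-2}$. Here $s_j'-s_j$ may be taken so small that also $\|\psi(s_j'-)-v\|_{1,6}\le\frac12n^{-2}$. Then $e_j=\vp(s'_j)-\psi(s_j'-)-\zeta_j$ is an admissible choice, and with it $\psi(s_j')=\vp(s_j')$.

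Outside the intervals $[s_j,s_j']$ we put $\vp=\psi$. This defines a strong solution without jumps and with controls in $\cC(0,T_1)$. The assertion follows from \eqref{psi} if $\eta_1$ is small.
\end{proof}

\section{Local Exact Controllability of the Extended System}

Let $\hp$ be a strong solution on $[T_0,T]$ with zero controls, let $\widehat\bu=\bu[\hp]$, and fix $T_1\in(T_0,T)$. By Lemma \ref{lwp}, there is $0<h_*<\min\{1,T-T_1\}$ such that $\hp$, $f''(\hp)$ and $\widehat\bu$ are holomorphic near the disc $|z-T_1|\le h_*$, with values in $C^\infty(\overline\Omega)$. We consider intervals $[t_1,t_1+2h]\subset[T_1,T_1+h_*]$ and put
\[
t_2=t_1+h,\qquad t_*=t_1+h/2,\qquad D_r=\{z\in\mathbb C:|z-t_*|\le r\}.
\]
The constants $C,c,N$ in this section are independent of $t_1$, of $h$ and of the parameter $\tau$ below.

\subsection{The linearized and the adjoint system}

The linearization of \eqref{ext} at $\hp$ is
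\begin{equation}\label{lin}
\dt\xi+A^2\xi=\cL\xi+R-\bb_\sigma\cdot\nabla\hp ,
\end{equation}
where the bounded operator $\cL=\cN'(\hp):\cH^2\to L^2$ is given by
\[
\cL\xi=\Delta(f''(\hp)\xi)-\dv(\xi\widehat\bu)+\PP\dv(\nabla\xi\otimes\nabla\hp+\nabla\hp\otimes\nabla\xi)\cdot\nabla\hp .
\]
Let $\cL^*:L^2\to\cH^{-2}$ be its transpose. To a function $q$ we associate
\[
\bw=\PP(q\nabla\hp),\qquad D\bw=\tfrac12(\nabla\bw+\nabla\bw^{\mathsf T}),\qquad\bF=2\,D\bw\,\nabla\hp .
\]
For $q,\xi\in\cH^2$, integration by parts gives
\begin{equation}\label{Lstar}
\langle\cL^*q,\xi\rangle=\int_\Omega\big(f''(\hp)\Delta q+\widehat\bu\cdot\nabla q\big)\xi-\int_\Omega\bF\cdot\nabla\xi .
\end{equation}
No boundary terms occur, because $\dn q=\dn\xi=\dn\hp=\widehat\bu\cdot\bn=0$. The adjoint system is
\begin{equation}\label{adj}
-\dt q+A^2q=\cL^*q\quad\text{on }(t_1,t_2),\qquad q(t_2)=q_2\in L^2(\Omega).
\end{equation}
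It has a unique solution in $C([t_1,t_2];L^2)\cap L^2(t_1,t_2;\cH^2)$, and every solution of \eqref{lin} satisfies
\begin{equation}\label{dual}
(\xi(t_2),q_2)=(\xi(t_1),q(t_1))+\int_{t_1}^{t_2}\!\!\int_B(Rq+\sigma:D\bw)\,dx\,dt .
\end{equation}

\begin{lemma}\label{hol}
The function $q$ is holomorphic near $D_{h/4}$ with values in every $H^k$, and
\begin{equation}\label{qbound}
\|\partial_z^iq(z)\|_{H^k}\le C_{i,k}\,h^{-N_{i,k}}\|q_2\|\qquad\text{for } z\in D_{h/4}.
\end{equation}
Moreover, $\dn q=0$, and $v=\Delta q$ satisfies
\begin{equation}\label{veq}
\Delta v=\partial_zq+f''(\hp)v+\widehat\bu\cdot\nabla q+\dv\bF\ \text{ in }\Omega,\qquad(\nabla v-\bF)\cdot\bn=0\ \text{ on }\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
For $|\arg\zeta|<\pi/3$ and $|\zeta|<h$, the operator $e^{-\zeta A^2}$ maps $\cH^{-2}$ into $L^2$ with norm at most $C|\zeta|^{-1/2}$. We apply Picard iteration to Duhamel's formula for $q(t_2-\zeta)$, integrating along rays. This gives a holomorphic extension to the sector with $\|q\|\le C\|q_2\|$. The corresponding set of times $t_2-\zeta$ contains $D_{h/3}$.

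From $A^2q=\partial_zq+\cL^*q$ we obtain $q\in\cH^2$. Then \eqref{Lstar} shows that $\cL^*q\in\cH^{-1}$, so $q\in\cH^3$ and \eqref{veq} holds weakly. If $q,\partial_zq\in H^k$ with $k\ge3$, then $\bF\in H^{k-1}$, and regularity for the Neumann problem gives $v\in H^k$ and $q\in H^{k+2}$. At each stage we bound $\partial_zq$ by Cauchy's inequality on a slightly smaller disc, at the cost of a factor $C/h$. This proves \eqref{qbound}.
\end{proof}

\subsection{An observability inequality}

We use the Carleman estimate of \cite[Theorem 1]{FGGP}, on the time interval $(0,1)$ and with its second large parameter fixed. It provides a function $\alpha\in C^2(\overline\Omega)$, with $\alpha\ge0$ in $\Omega$ and $\alpha=0$ on $\Gamma$, and a number $\kappa>\max\alpha$ with the following property. Put $\ell(t)=\tau/(4t(1-t))$ and $W=e^{-2\ell(\kappa-\alpha)}$. If $\tau$ is large, then every weak solution of $\dt v+\Delta v=g_0+\dv\bg$, $(\nabla v-\bg)\cdot\bn=g_\Gamma$, with square integrable data, satisfies
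\[
\int_0^1\!\!\int_\Omega W(\ell^3|v|^2+\ell|\nabla v|^2)\le C\int_0^1\!\Big(\int_\Omega W(|g_0|^2+\ell^2|\bg|^2)+\int_\Gamma W\ell|g_\Gamma|^2+\int_{B'}W\ell^3|v|^2\Big).
\]
We apply this to functions that do not depend on $t$. By Laplace's method, $\int_0^1W\ell^j\,dt$ is comparable to $\tau^{j-1/2}e^{-2\tau\kappa}e^{2\tau\alpha}$, uniformly in $x$. Write $\|v\|_\tau=\|e^{\tau\alpha}v\|$. We conclude that if $\Delta v=g_0+\dv\bg$ and $(\nabla v-\bg)\cdot\bn=g_\Gamma$, then for large $\tau$
\begin{equation}\label{carl}
\tau^{3/2}\|v\|_\tau+\tau^{1/2}\|\nabla v\|_\tau\le C\big(\|g_0\|_\tau+\tau\|\bg\|_\tau+\tau^{1/2}\|g_\Gamma\|_{L^2(\Gamma)}\big)+e^{C\tau}\|v\|_{L^2(B')} .
\end{equation}
This holds for complex-valued functions as well.

Fix nonnegative cutoffs $\chi_1\in C_c^\infty(B)$ and $\chi_2\in C_c^\infty(-\frac14,\frac14)$ that equal $1$ on $B'$ and on $[-\frac18,\frac18]$, respectively. Put $\chi(x,t)=\chi_1(x)\chi_2((t-t_*)/h)$.

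\begin{proposition}\label{obs}
There is $K\ge1$ such that, for all $\tau\ge Kh^{-1/2}$, the solutions of \eqref{adj} satisfy
\[
\|q(t_1)\|\le e^{-\tau}\|q_2\|+e^{K\tau}Z,\qquad\text{where }\ Z^2=\int_{t_1}^{t_2}\!\!\int_B\chi\,(|q|^2+|D\bw|^2)\,dx\,dt .
\]
\end{proposition}

\begin{proof}
For $z\in D_{h/4}$ we put
\[
\so(z)=\|q(z)\|_{H^2(B')}+\|D\bw(z)\|_{L^2(B')},\qquad E=\tau\|q(z)\|_\tau+\|\nabla q(z)\|_\tau .
\]
In the first two estimates, $z$ is fixed and $\tau$ is large.

\step{First estimate: the pressure}
We have $\bw=q\nabla\hp-\nabla\pi$, where $\Delta\pi=\dv(q\nabla\hp)$, $\dn\pi=0$ and $\|\nabla\pi\|\le C\|q\|$. Let $\widetilde\pi=\pi-a_0-\mathbf a\cdot x$, with constants chosen such that $\widetilde\pi$ and $\nabla\widetilde\pi$ have zero mean on $B'$. By Poincar\'e's inequality, and because $\alpha\ge0$,
\[
\|\widetilde\pi\|_{L^2(B')}\le C\|\nabla^2\pi\|_{L^2(B')}\le C\so,\qquad|\mathbf a|\le C\|q\|\le CE/\tau .
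\]
Moreover, $\|\Delta\widetilde\pi\|_\tau\le CE$ and $\dn\widetilde\pi=-\mathbf a\cdot\bn$. So \eqref{carl} gives
\[
\tau^{3/2}\|\widetilde\pi\|_\tau+\tau^{1/2}\|\nabla\widetilde\pi\|_\tau\le CE+e^{C\tau}\so .
\]
The $H^2$ estimate for the inhomogeneous Neumann problem, applied to $e^{\tau\alpha}\widetilde\pi$, reads
\[
\|\nabla^2\widetilde\pi\|_\tau\le C\big(\|\Delta\widetilde\pi\|_\tau+\tau\|\nabla\widetilde\pi\|_\tau+\tau^2\|\widetilde\pi\|_\tau+|\mathbf a|\big).
\]
The field $\bF$ contains $\pi$ only through $\nabla^2\pi=\nabla^2\widetilde\pi$. Therefore
\begin{equation}\label{Fest}
\|\bF\|_\tau\le C\tau^{1/2}E+e^{C\tau}\so .
\end{equation}

\step{Second estimate: the fourth-order operator}
We apply \eqref{carl} to $\Delta q=v$ and to \eqref{veq}. With \eqref{Fest}, we find
\[
\tau^{1/2}E\le C\|v\|_\tau+e^{C\tau}\so,\qquad
\tau^{3/2}\|v\|_\tau\le C\big(\|\partial_zq\|_\tau+\|v\|_\tau+\tau^{3/2}E\big)+e^{C\tau}\so .
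\]
For large $\tau$, these give $\tau^2E\le C\|\partial_zq\|_\tau+C\tau^{3/2}E+e^{C\tau}\so$, and the middle term can be absorbed. Hence
\begin{equation}\label{key}
\|q(z)\|_\tau\le C_1\tau^{-3}\|\partial_zq(z)\|_\tau+e^{C\tau}\so(z),\qquad z\in D_{h/4}.
\end{equation}

\step{Third estimate: the time derivative}
Let $M(r)=\max_{D_r}\|q\|_\tau$, $\so_*=\max_{D_{h/8}}\so$ and $\varrho=eC_1\tau^{-3}$. By Cauchy's inequality and \eqref{key},
\[
M(r)\le e^{-1}M(r+\varrho)+e^{C\tau}\so_*\qquad\text{whenever } r+\varrho\le h/8 .
\]
We iterate this $\lfloor h/(8\varrho)\rfloor$ times. Since $M(h/8)\le e^{C\tau}\|q_2\|$, we obtain
\begin{equation}\label{iter}
\|q(t_1)\|\le C\|q(t_*)\|\le CM(0)\le e^{C\tau-ch\tau^3}\|q_2\|+e^{C\tau}\so_* .
\end{equation}

It remains to bound $\so_*$. Let $J=D_{h/8}\cap\RR$. We interpolate the $H^3(B'\times J)$ norm of $(q,D\bw)$ between its $L^2$ and $H^6$ norms and use \eqref{qbound}. This gives $\so\le Ch^{-N}Z^{1/2}\|q_2\|^{1/2}$ on $J$. On $D_{h/4}$ we have $\so\le Ch^{-N}\|q_2\|$. Since $\so$ is the norm of a holomorphic function, $\ln\so$ is subharmonic. The two-constants theorem in $D_{h/4}\setminus J$ now yields
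\[
\so_*\le Ch^{-N}Z^\theta\|q_2\|^{1-\theta},
\]
where $\theta\in(0,1)$ is independent of $h$ by scaling.

For $\tau\ge h^{-1/2}$ we have $h^{-N}\le C_Ne^\tau$. By Young's inequality, the last term in \eqref{iter} is at most $\frac12e^{-\tau}\|q_2\|+e^{K\tau}Z$ if $K$ is large. The other term is at most $\frac12e^{-\tau}\|q_2\|$ if $h\tau^2\ge K^2$ and $K$ is large.
\end{proof}

\subsection{The nonlinear problem}

\begin{proposition}\label{local}
For every $\eta>0$ there is $\eta_0>0$ with the following property. If $v\in\cH^2$ and $\|v-\hp(T_1)\|_{H^2}\le\eta_0$, then there is $(R,\sigma)\in\cC(T_1,T)$ such that the strong solution of \eqref{ext} with $\vp(T_1)=v$ exists on $[T_1,T]$ and satisfies
\[
\vp(T)=\hp(T),\qquad\max_{T_1\le t\le T}\|\vp(t)-\hp(t)\|_{H^2}\le\eta .
\]
\end{proposition}

\begin{proof}
Let $\tau\ge Kh^{-1/2}$, $L=2K+2$ and $\Lambda=2L+1$.

\step{First step: the linearized system}
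We use the penalized duality method. On real $L^2(\Omega)$, consider the bounded coercive form
\[
\mathfrak a(q_2,q_2')=e^{-2\tau}(q_2,q_2')+e^{2K\tau}\int_{t_1}^{t_2}\!\!\int_B\chi\,(qq'+D\bw:D\bw')\,dx\,dt,
\]
where $q'$ and $\bw'$ belong to the datum $q_2'$. Given $\xi_1\in\cH^2$, let $q_2$ solve $\mathfrak a(q_2,q_2')=-(\xi_1,q'(t_1))$ for all $q_2'$. Proposition \ref{obs} gives $\|q(t_1)\|^2\le2\mathfrak a(q_2,q_2)$. Hence $\mathfrak a(q_2,q_2)\le2\|\xi_1\|^2$ and $\|q_2\|\le\sqrt2e^\tau\|\xi_1\|$. We take
\[
R=e^{2K\tau}\chi q,\qquad\sigma=e^{2K\tau}\chi D\bw,
\]
extended by zero, and solve \eqref{lin} on $[t_1,t_1+2h]$ with $\xi(t_1)=\xi_1$. By \eqref{dual}, $\xi(t_2)=-e^{-2\tau}q_2$. The controls vanish after $t_2$, so Duhamel's formula gives $\|\xi(t_2+h)\|_{H^2}\le Ch^{-1/2}\|\xi(t_2)\|$. Using \eqref{qbound} and $h^{-1/2}\le\tau$, we arrive at
\begin{equation}\label{linest}
\|\xi(t_1+2h)\|_{H^2}\le Ce^{-\tau/2}\|\xi_1\|,\qquad
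\|\xi\|_{\cV}+\|(R,\sigma)\|_{C^k}\le C_ke^{L\tau}\|\xi_1\|_{H^2}\quad(k\in\mathbb N).
\end{equation}

\step{Second step: one nonlinear step}
Suppose that $\|\xi_1\|_{H^2}\le e^{-\Lambda\tau}$ and that $\tau$ is large. By \eqref{N2} and \eqref{linest}, $\hp+\xi$ is a strong solution of \eqref{ext} with controls $(R+r,\sigma)$, where
\[
r=\bb_\sigma\cdot\nabla\xi-\big(\cN(\hp+\xi)-\cN(\hp)-\cL\xi\big),\qquad
\|r\|_{L^2}\le Ce^{2(L-\Lambda)\tau}=Ce^{-(\Lambda+1)\tau}.
\]
By Lemma \ref{stab}, the solution $\vp$ with controls $(R,\sigma)$ and $\vp(t_1)=\hp(t_1)+\xi_1$ exists on $[t_1,t_1+2h]$ and satisfies $\|\vp-\hp-\xi\|_\cV\le Ce^{-(\Lambda+1)\tau}$. For large $\tau$, it follows that
\begin{equation}\label{nl}
\|(\vp-\hp)(t_1+2h)\|_{H^2}\le e^{-(\Lambda+1/4)\tau},\qquad
\|\vp-\hp\|_{\cV}+\|(R,\sigma)\|_{C^k}\le C_ke^{-\tau}.
\end{equation}

\step{Third step: iteration}
Put $\lambda=1+1/(4\Lambda)$, $\tau_j=\lambda^j\tau_0$ and $h_j=\lambda^{-j}h_0$, where $h_0$ is fixed by $\sum_{j\ge0}2h_j=h_*$. If $\tau_0$ is large, then $\tau_j\ge Kh_j^{-1/2}$ for all $j$. Let $\eta_0=e^{-\Lambda\tau_0}$. Since $(\Lambda+\frac14)\tau_j=\Lambda\tau_{j+1}$, we can apply the second step on consecutive intervals of lengths $2h_j$, starting at $T_1$.

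The controls vanish near the ends of each interval, and by \eqref{nl} all their derivatives tend to zero as $t\nearrow T_1+h_*$. Extended by zero, they belong to $\cC(T_1,T)$. Moreover, $\vp-\hp\to0$ in $H^2$ as $t\nearrow T_1+h_*$. By Lemma \ref{lwp}, $\vp$ continues as a strong solution and equals $\hp$ on $[T_1+h_*,T]$. The bound by $\eta$ follows from \eqref{nl} if $\tau_0$ is large.
\end{proof}

\section{The Controllability Problem}

We return to the state system \eqref{s1}--\eqref{s5}, in which $R$ is the only control.

\subsection{Global exact controllability and tracking}

\begin{theorem}\label{main}
Let $d\in\{2,3\}$ and $T>0$, let $\omega\subset\Omega$ be open and nonempty, and assume {\rm (A1)--(A3)}. Let $\vp_Q\in C([0,T];L^2(\Omega))$ take values in $\overline I$ and satisfy $\vp_Q(0)=\vp_0$. Then, for all $\eta>0$ and $m\in\mathbb N$, there is $R\in C_c^m(\omega\times(0,T))$ such that the strong solution of \eqref{s1}--\eqref{s5} exists on $[0,T]$, takes values in a compact subset of $I$, and satisfies
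\[
\max_{0\le t\le T}\|\vp(t)-\vp_Q(t)\|_{L^2(\Omega)}\le\eta .
\]
Suppose in addition that $\vp_Q(T)=\hp(T)$, where $\hp$ is a strong solution with $R=0$ on some interval $[T_0,T]$, $0\le T_0<T$. Then $R$ can be chosen such that also
\[
\vp(T)=\hp(T).
\]
\end{theorem}

The segment from $\vp_0$ to $\hp(T)$ is always an admissible choice of $\vp_Q$. Thus every initial state in $\cO$ can be steered to every uncontrolled trajectory.

\begin{proof}
We prove the second assertion. Choose $T_1\in(T_0,T)$ such that $\|\hp(t)-\vp_Q(t)\|\le\eta$ on $[T_1,T]$. Choose $t'\in(0,T_1)$ such that the uncontrolled solution starting from $\vp_0$ exists on $[0,t']$ and stays within $\eta$ of $\vp_Q$ in $L^2$. By Lemma \ref{lwp}, its value at $t'$ and the state $\hp(T_1)$ belong to the convex set $\cO\cap\cH^4$. This set is dense in the set of $\overline I$-valued functions in $L^2(\Omega)$, as one sees by truncating and applying $e^{-sA}$ with small $s$. We can therefore continue the uncontrolled solution from $t'$ to $T_1$ by a piecewise affine curve with nodes in $\cO\cap\cH^4$, so as to obtain
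\[
\bp\in\cV([0,T_1])\cap C([0,T_1];\cO),\quad\bp(0)=\vp_0,\quad\bp(T_1)=\hp(T_1),\quad\|\bp(t)-\vp_Q(t)\|\le2\eta .
\]

Let $\eta_0$ be given by Proposition \ref{local}. We apply Proposition \ref{track} on $[0,T_1]$ with accuracy $\min\{\eta,\eta_0\}$, and then Proposition \ref{local} on $[T_1,T]$. This yields a strong solution of \eqref{ext}, with $(R,\sigma)\in\cC(0,T)$, that joins $\vp_0$ to $\hp(T)$ and stays within $3\eta$ of $\vp_Q$. Proposition \ref{remove} removes $\sigma$. It changes the state by at most $\eta$ in $L^\infty$ and leaves it unchanged at $t=0$ and $t=T$. Since $\eta$ is arbitrary, the second assertion follows.

For the first assertion, we take $T_1=T$, let $\bp$ end at any element of $\cO\cap\cH^4$ close to $\vp_Q(T)$, and omit Proposition \ref{local}.
\end{proof}

Taking a stationary solution for $\hp$, we obtain the following result.

\begin{corollary}\label{cor1}
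Assume {\rm (A1)}, {\rm (A3)} and $S=0$. Let $\vp_\infty$ be a stationary strong solution with $R=0$, for instance a constant in $I$. For every $\omega$, $T$ and $m$, there is $R\in C_c^m(\omega\times(0,T))$ such that the strong solution starting from $\vp_0$ exists for all $t\ge0$ and equals $\vp_\infty$ for $t\ge T$.
\end{corollary}

\subsection{Consequences for the optimal control problem}

\begin{corollary}\label{cor2}
Assume {\rm (A1)--(A3)}, and let $\vp_\Omega\in L^2(\Omega)$, $\vp_Q\in L^2(Q)$ and $\beta_1,\beta_2\ge0$. Let $\mathcal R_\omega$ be the set of all $R\in L^\infty(Q)$ that vanish outside $\omega$ and for which the strong solution exists on $[0,T]$. Then $\mathcal R_\omega$ is nonempty, and
\[
\lim_{\beta_3\searrow0}\ \inf_{R\in\mathcal R_\omega}\mathcal J(\vp,R)=\frac{\beta_1}2\int_\Omega\dist(\vp_\Omega,I)^2+\frac{\beta_2}2\int_Q\dist(\vp_Q,I)^2 .
\]
In particular, the limit depends neither on $\omega$ nor on $\vp_0$, and it is zero if $I=\RR$.
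\end{corollary}

\begin{proof}
The right-hand side is a lower bound for $\mathcal J$, because $\vp$ takes values in $I$. Let $\Pi$ be the pointwise projection onto $\overline I$. The function $\Pi\vp_Q$ can be approximated in $L^2(Q)$ by $\overline I$-valued curves in $C([0,T];L^2(\Omega))$ that start at $\vp_0$ and end at $\Pi\vp_\Omega$. Theorem \ref{main}, applied to such a curve, gives $R\in\mathcal R_\omega$ for which the first two terms of \eqref{cost} are as close to the lower bound as we wish. For this fixed $R$, the third term tends to zero with $\beta_3$.
\end{proof}

\begin{remark}\label{rem}
(1) The interval $I$ in (A1) may be replaced by any open subinterval. Theorem \ref{main} therefore allows any state constraint $c_1<\vp<c_2$ that the data satisfy. For example, $|\vp|<1$ can be enforced for the quartic potential.

(2) The theorem fails without the flow. Take the quartic potential on $I=(-1,1)$ and $S=0$, and replace Darcy's law by $\bu=0$. For $\zeta\in C_c^\infty(\Omega\setminus\overline\omega)$ we then have
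\[
\Big|\frac d{dt}\int_\Omega\vp\,\zeta\,dx\Big|=\Big|\int_\Omega\big(f'(\vp)\Delta\zeta-\vp\,\Delta^2\zeta\big)\,dx\Big|\le C_\zeta
\]
for every control. So if $\omega$ is not dense, distinct constant states cannot be joined in arbitrarily small time, and rapidly varying curves cannot be tracked.

(3) Our controls are in general large, and we impose no sign on them. Fixed box constraints as in \cite{SW} exclude global controllability in small time, because the mass can change by at most $T|\omega|\,\|R\|_{L^\infty}$. Our results also do not decide whether uncontrolled solutions can become singular in three dimensions.
\end{remark}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{ACGW} M. Abatangelo, C. Cavaterra, M. Grasselli and H. Wu, Optimal distributed control for a Cahn--Hilliard--Darcy system with mass sources, unmatched viscosities and singular potential, arXiv:2308.01569.

\bibitem{BDMM} M. Bag, S. Dharmatti, S. Majumdar and D. Mitra, Local controllability of the Cahn--Hilliard--Burgers' equation around certain steady states, arXiv:2601.22611.

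\bibitem{Cor} J.-M. Coron, {\it Control and Nonlinearity}, Math. Surveys Monogr. {\bf 136}, AMS, Providence, 2007.

\bibitem{CL} J.-M. Coron and P. Lissy, Local null controllability of the three-dimensional Navier--Stokes system with a distributed control having two vanishing components, {\it Invent. Math.} {\bf 198} (2014), 833--880.

\bibitem{CMS} J.-M. Coron, F. Marbach and F. Sueur, Small-time global exact controllability of the Navier--Stokes equation with Navier slip-with-friction boundary conditions, {\it J. Eur. Math. Soc.} {\bf 22} (2020), 1625--1673.

\bibitem{EMZ} L. Escauriaza, S. Montaner and C. Zhang, Analyticity of solutions to parabolic evolutions and applications, {\it SIAM J. Math. Anal.} {\bf 49} (2017), 4064--4092.

\bibitem{FGGP} E. Fern\'andez-Cara, M. Gonz\'alez-Burgos, S. Guerrero and J.-P. Puel, Null controllability of the heat equation with boundary Fourier conditions: the linear case, {\it ESAIM Control Optim. Calc. Var.} {\bf 12} (2006), 442--465.

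\bibitem{Gio} A. Giorgini, Well-posedness of a diffuse interface model for Hele-Shaw flows, {\it J. Math. Fluid Mech.} {\bf 22} (2020); arXiv:1903.04457.

\bibitem{GGW} A. Giorgini, M. Grasselli and H. Wu, The Cahn--Hilliard--Hele--Shaw system with singular potential, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 35} (2018), 1079--1118.

\bibitem{GH} O. Glass and T. Horsin, Approximate Lagrangian controllability for the 2-D Euler equation. Application to the control of the shape of vortex patches, {\it J. Math. Pures Appl.} {\bf 93} (2010), 61--90.

\bibitem{Guz} P. Guzm\'an, Local exact controllability to the trajectories of the Cahn--Hilliard equation, {\it Appl. Math. Optim.} {\bf 82} (2020), 279--306.

\bibitem{Hen} D. Henry, {\it Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. {\bf 840}, Springer, Berlin, 1981.

\bibitem{HMT} V. Hern\'andez-Santamar\'ia, S. Majumdar and L. de Teresa, Global controllability of the Cahn--Hilliard equation, arXiv:2512.12562.

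\bibitem{HMW} V. Hern\'andez-Santamar\'ia, S. Majumdar and Y. Wu-Zhang, Global strong solutions of the three-dimensional Cahn--Hilliard--Navier--Stokes system via finite-dimensional scalar forcing, arXiv:2610.40898.

\bibitem{JWZ} J. Jiang, H. Wu and S. Zheng, Well-posedness and long-time behavior of a non-autonomous Cahn--Hilliard--Darcy system with mass source modeling tumor growth, {\it J. Differential Equations} {\bf 259} (2015), 3032--3077.

\bibitem{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, {\it Comm. Partial Differential Equations} {\bf 20} (1995), 335--356.

\bibitem{LTZ} J. Lowengrub, E. Titi and K. Zhao, Analysis of a mixture model of tumor growth, {\it European J. Appl. Math.} {\bf 24} (2013), 691--734.

\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, {\it Ann. of Math.} {\bf 60} (1954), 383--396.

\bibitem{NR} V. Nersesyan and M. Rissel, Global controllability of Boussinesq flows by using only a temperature control, arXiv:2404.09903.

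\bibitem{See} R. Seeley, Norms and domains of the complex powers $A_B^z$, {\it Amer. J. Math.} {\bf 93} (1971), 299--309; Interpolation in $L^p$ with boundary conditions, {\it Studia Math.} {\bf 44} (1972), 47--60.

\bibitem{SW} J. Sprekels and H. Wu, Optimal distributed control of a Cahn--Hilliard--Darcy system with mass sources, {\it Appl. Math. Optim.} {\bf 83} (2021), 489--530; arXiv:1809.09037.

\bibitem{WLFC} S. M. Wise, J. S. Lowengrub, H. B. Frieboes and V. Cristini, Three-dimensional multispecies nonlinear tumor growth I: model and numerical method, {\it J. Theoret. Biol.} {\bf 253} (2008), 524--543.

\end{thebibliography}
\end{document}
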